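\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\punkt}{\medskip\refstepcounter{subsubsection}%
  \noindent{\bf \thesubsubsection.\ }}
\newcommand{\lan}[1]{{}^{L}{#1}}
\newcommand{\gH}{\mathcal{H}\mathit{iggs}}
\newcommand{\cH}{\mathbf{Higgs}}
\newcommand{\Bun}{\mathcal{B}\mathit{un}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\trans}{\mathsf{Trans}}
\newcommand{\tens}{\mathsf{Tens}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
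\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Langlands duality for Hitchin systems\\ via the norm map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper gives a short algebraic proof of the theorem of Donagi and
Pantev \cite{dp}: away from the discriminant, the stacks of Higgs
bundles for a complex reductive group $G$ and for its Langlands dual
$\lan{G}$ are dual commutative group stacks, compatibly with the
abelianized Hecke operators. Writing $y$ for a point of the cameral
cover and $\lambda$ for a cocharacter of $G$, we can summarize the
proof as follows.

\begin{itemize}
\item A section of the regular centralizer of $\lan{G}$ is an
invertible function $t(y,\lambda)$, multiplicative in $\lambda$, which
satisfies two equations. It is invariant under the Weyl group, and
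$t(y,\alpha^{\vee})=1$ when $y$ is fixed by the reflection
$s_{\alpha}$.
\item A Hitchin fiber for $G$ is generated by symbols $[y,\lambda]$,
additive in $\lambda$. Apart from linear equivalence on the cameral
cover, the relations among them are the same two equations.
\item It follows that a multiplicative line bundle on the Hitchin
fiber for $G$ amounts to a torsor over the regular centralizer of
$\lan{G}$, that is, to an $\lan{G}$-Higgs bundle.
\end{itemize}

The duality was found for $SL_{n}$ and $PGL_{n}$ by Hausel and
Thaddeus \cite{ht}. The general proof in \cite{dp} has three stages.
The Prym varieties of simple groups are compared by integral
Poincar\'e duality, with special arguments for $Sp(r)$ and $SO(2r+1)$.
The comparison is then lifted to gerbes through groupoid presentations,
and finally it is extended to reductive groups. Chen and Zhu
\cite[Section~3]{cz} gave an algebraic proof, valid also in
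characteristic prime to the order of the Weyl group. They construct
the duality morphism directly, as a pullback by the Abel--Jacobi map.
They then show that it is invertible separately on automorphisms, on
components, and on Prym varieties. The last step uses Tate modules,
Poincar\'e duality, and the three versions of the regular centralizer
that occur in \cite{dp}.

The work of Chen and Zhu is the closest to ours. The morphism $\Phi$
below is their morphism in a different description, and its
compatibility with the norm (Lemma~\ref{lem:square}) also comes from
their approach. The norm and Abel--Jacobi maps are already in
\cite{dp}. Li \cite[Section~3]{li} studies these maps for integral
cameral covers with the help of Tsen's theorem. Our local calculation
is a variant of Kottwitz's description of the components of a loop
torus by coinvariants \cite[Section~7]{kottwitz}; compare Ng\^o's
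computation of the components of a Hitchin fiber \cite{ngo06}.
Invariants and coinvariants also underlie the local duality theorem of
Dhillon, Fedorov and Pantev \cite{dfp}, which we do not use.

Our contribution is the proof that $\Phi$ is invertible. It is a
descent along the norm map, and it treats the whole stack and all
reductive groups at once. It requires no computation of period
lattices, Tate modules, components or automorphism groups, no auxiliary
versions of the centralizer, and no distinction between Dynkin types.

\subsection{Outline}

\subsubsection{The stacks}

The following is the main result of \cite{dp}. It is Theorem~C there,
and it contains Theorem~B of that paper. The notation is explained in
section~\ref{ss:notation}.

\medskip
\noindent{\bf Theorem~\ref{thm:main}}
{\em Let $G$ be a connected complex reductive group. An invariant
nondegenerate form identifies the Hitchin bases, the discriminants and
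the cameral covers for $G$ and $\lan{G}$. Over $B-\Delta$ there is a
canonical isomorphism of commutative group stacks
\[
\ell:\gH\xrightarrow{\ \cong\ }(\lan{\gH})^{D}
\]
which intertwines $\trans^{\lambda,y}$ with $\tens^{\lambda,y}$.}

\medskip
\noindent
The proof occupies section~\ref{s:duality}.

\subsubsection{The Pryms and the eigensheaves}

In our order of argument the duality of Prym varieties, which is the
starting point of \cite{dp}, is a consequence. We deduce it in
section~\ref{s:consequences} as Theorem~\ref{thm:prym}, together with
the construction of Hecke eigensheaves.

\subsubsection{The divisors}

The calculation behind Theorem~\ref{thm:main} is a presentation of the
group of divisors of the regular centralizer on a single curve
(Proposition~\ref{prop:key}). We carry it out in
section~\ref{s:divisors}, independently of the duality.

\subsection{Scope of the argument}

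We rely on three standard results, stated below as (I)--(III): the
abelianization of Higgs bundles, which defines the group structures in
the theorem, the autoduality of the Picard stack of a curve, and Tsen's
theorem. No result of \cite{dp} or \cite{cz} is assumed. As in those
papers, the cameral covers are smooth, and nothing is claimed over the
discriminant.

\subsection{Review and notation}\label{ss:notation}

\punkt Let $T\subset G$ be a maximal torus, with Lie algebra
$\mathfrak{t}$, cocharacter lattice $\Lambda$ and Weyl group $W$. A
root $\alpha$ gives the reflection
$s_{\alpha}\lambda=\lambda-(\alpha,\lambda)\alpha^{\vee}$. The group
$\lan{G}$ has maximal torus $\lan{T}=\Hom(\Lambda,\Gm)$, Weyl group
$W$, and roots $\alpha^{\vee}$. A left superscript $L$ marks an object
attached to $\lan{G}$.

Sheaves, torsors and stacks are taken in the \'etale topology. For a
commutative group stack $\mathcal{X}$ we write $\mathcal{X}^{D}$ for
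the stack of homomorphisms of commutative group stacks
$\mathcal{X}\to B\Gm$. Thus $\cL\in\mathcal{X}^{D}$ assigns to each
$F\in\mathcal{X}(V)$ a line bundle $\cL(F)$ on $V$, multiplicatively in
$F$. A \emph{frame} of a line bundle is a nowhere vanishing section.

\punkt\label{sss:cover} Let $C$ be a smooth connected projective
complex curve of genus $g>0$. The Hitchin base is
$B=H^{0}(C,(K_{C}\otimes\mathfrak{t})/W)$. The cameral cover of
$b\in B$ is the pullback along $b$ of
$K_{C}\otimes\mathfrak{t}\to(K_{C}\otimes\mathfrak{t})/W$. The
complement $S=B-\Delta$ of the discriminant parametrizes the smooth
cameral covers with simple Galois ramification. Let
\[
p:X\to C\times S
\]
be the universal cover. Then $X\to S$ is a smooth projective curve,
possibly with disconnected fibers, and $p$ is a finite flat quotient
by $W$. The stabilizer of a geometric point of $X$ is trivial or of
the form $\{1,s_{\alpha}\}$. The fixed scheme $D^{\alpha}\subset X$ of
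$s_{\alpha}$ is a divisor, \'etale over $S$. In a local frame of
$K_{C}$ the root $\alpha$ gives an equation $z$ of $D^{\alpha}$ with
$s_{\alpha}^{*}z=-z$.

\punkt For a scheme $U$ over $C\times S$ put
$\widetilde{U}=U\times_{C\times S}X$, and define
\begin{align*}
\cR(U)&=T(\widetilde{U}),\qquad (wt)(y)=w\bigl(t(w^{-1}y)\bigr),\\
\cT(U)&=\{t\in\cR(U)^{W}\mid \alpha(t)|_{D^{\alpha}}=1
\text{ for all roots }\alpha\}.
\end{align*}
These are smooth commutative group schemes over $C\times S$. Any
invariant $t$ has $\alpha(t)^{2}=1$ on $D^{\alpha}$, so $\cT$ is open in
$\cR^{W}$ and $\Lie\cT=(\Lie\cR)^{W}$. We have the inclusion and the
\emph{norm}
\[
\iota:\cT\to\cR,\qquad N:\cR\to\cT,\quad N(t)=\prod_{w\in W}wt .
\]
The norm lands in $\cT$ because, along $D^{\alpha}$, the root $\alpha$
takes inverse values on the factors $wt$ and $s_{\alpha}wt$. In
additive notation,
\begin{equation}\label{eq:norm}
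Nw=N,\qquad \iota N=\sum_{w\in W}w,\qquad N\iota=|W|.
\end{equation}
The same letters will denote the induced functors on torsors. As $p$
is finite, $\cR$-torsors on $C\times V$ are the same as $T$-bundles on
$X_{V}=X\times_{S}V$. They form a stack $\Bun_{T}$ over $S$.

\punkt These are the results that we quote.

\begin{itemize}
\item[(I)] \emph{Abelianization}
\cite[Theorems~4.4 and~11.6]{dg},
\cite[Sections~2.4, 4.3 and~4.7]{ngo10}. Let $\gH$ be the restriction
to $S$ of the stack of $K_{C}$-valued $G$-Higgs bundles. It is
algebraic and locally of finite type, and it is a torsor over the stack
of $\cT$-torsors along $C$. The Hitchin section \cite{hitchin}
attached to a theta characteristic trivializes this torsor.

We fix Hitchin sections for $G$ and $\lan{G}$. From now on $\gH$ is
the group stack of $\cT$-torsors, and $\lan{\gH}$ is that of
$\lan{\cT}$-torsors.

\item[(II)] \emph{Autoduality of the Picard stack}
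\cite[Expos\'e~XVIII, 1.5]{sga4}, \cite{laumon}. Pullback along
$\aj:X\times\Lambda\to\Bun_{T}$,
$(y,\lambda)\mapsto\lambda(\cO(y))$, is an isomorphism of commutative
group stacks
\[
\aj^{*}:(\Bun_{T})^{D}\xrightarrow{\ \cong\ }\Bun_{\lan{T}} .
\]
Here a section $\tau$ of the $\lan{T}$-bundle $\aj^{*}\cM$ is a family
of frames $\tau(y,\lambda)$ of $\cM(\lambda(\cO(y)))$, functorial in the
point $y$ and multiplicative in $\lambda$. Locally on $S$ the stack
$\Bun_{T}$ is a product of stacks $B\Gm\times\Jac\times\ZZ$, and the
statement comes down to the autoduality of Jacobians.

\item[(III)] \emph{Tsen's theorem}
\cite[II.3.3 and III.2.3]{serre}. If $K$ is the function field of a
curve over an algebraically closed field of characteristic zero, then
$H^{1}(K,H)=0$ for every torus $H$ over $K$.
\end{itemize}

\punkt\label{sss:operators} Let $y$ be a point of $X$ and let
$\lambda\in\Lambda$. The operators of \cite{dp} are defined as follows.
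The \emph{translation} $\trans^{\lambda,y}$ of $\gH$ is the product
with $N(\lambda(\cO(y)))$. By (II) for $\lan{G}$ there is a canonical
$\mathbb{L}^{\lambda,y}\in(\Bun_{\lan{T}})^{D}$ with
$\lan{\aj}^{*}\mathbb{L}^{\lambda,y}=\lambda(\cO(y))$. The
\emph{tensorization} $\tens^{\lambda,y}$ of $(\lan{\gH})^{D}$ is the
product with $\lan{\iota}^{*}\mathbb{L}^{\lambda,y}$.

\section{Duality for Higgs stacks}\label{s:duality}

\begin{thm}\label{thm:main}
Let $G$ be a connected complex reductive group. An invariant
nondegenerate form identifies the Hitchin bases, the discriminants and
the cameral covers for $G$ and $\lan{G}$. Over $B-\Delta$ there is a
canonical isomorphism of commutative group stacks
\[
\ell:\gH\xrightarrow{\ \cong\ }(\lan{\gH})^{D}
\]
which intertwines $\trans^{\lambda,y}$ with $\tens^{\lambda,y}$.
\end{thm}

\subsection{Strategy of the proof}

The form is a $W$-equivariant isomorphism
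$\kappa:\mathfrak{t}\to\lan{\mathfrak{t}}$. The objects $B$, $\Delta$,
$X$ and $D^{\alpha}$ depend only on the representation $\mathfrak{t}$
of $W$, so $\kappa$ identifies them with their counterparts for
$\lan{G}$. This proves the first assertion. For simple $G$ the form is
unique up to a scalar.

After this identification, $\lan{\cT}(U)$ is the group of invertible
functions $t(y,\lambda)$ on $\widetilde{U}\times\Lambda$ which are
multiplicative in $\lambda$ and satisfy
\begin{equation}\label{eq:dualT}
t(wy,w\lambda)=t(y,\lambda),\qquad
t(y,\alpha^{\vee})=1\ \text{ for } y\in D^{\alpha}.
\end{equation}
We proceed in three steps.
\begin{itemize}
\item[(i)] Imposing \eqref{eq:dualT} on frames instead of functions, we
define a homomorphism $\Phi:\gH^{D}\to\lan{\gH}$.
\item[(ii)] We show that the image of $\Phi$ contains all norms. This
gives both local surjectivity and the intertwining property.
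\item[(iii)] We show that $\Phi$ is fully faithful by descending
trivializations along $N:\Bun_{T}\to\gH$.
\end{itemize}
To avoid checking coherence conditions we work with divisors, which
form ordinary abelian groups.

\subsection{Divisors and the norm map}\label{ss:div}

Let $V$ be an $S$-scheme, and let $\mathcal{G}$ be $\cR$ or $\cT$. A
\emph{rational section} of a $\mathcal{G}$-torsor on $C\times V$ is a
section over an open set that is dense in every fiber over $V$, taken
up to shrinking this set. A \emph{$\mathcal{G}$-divisor} is a pair
$(F,f)$ consisting of a torsor and a rational section. Such a pair has
no nontrivial automorphisms, because a fiberwise dense open subset of
the smooth curve $X_{V}\to V$ is schematically dense. Equal divisors
therefore have \emph{canonically} isomorphic torsors.

The isomorphism classes of divisors form an abelian group
$\Div_{\mathcal{G}}(V)$. The maps $w$, $\iota$, $N$ induce
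homomorphisms of these groups, and they satisfy \eqref{eq:norm}. For
$y\in X(V)$ and $\lambda\in\Lambda$ let
$[y,\lambda]\in\Div_{\cR}(V)$ be the bundle $\lambda(\cO(y))$ with its
tautological rational section. This symbol is additive in $\lambda$,
and $w[y,\lambda]=[wy,w\lambda]$.

\begin{lem}\label{lem:relations}
The norm kills the divisors
\begin{equation}\label{eq:relations}
[wy,w\lambda]-[y,\lambda]\quad(y\in X(V)),\qquad\qquad
[y,\alpha^{\vee}]\quad(y\in D^{\alpha}(V)).
\end{equation}
\end{lem}

\begin{proof}
For the first kind this is the identity $Nw=N$. For the second kind we
must extend the rational section of $N[y,\alpha^{\vee}]$ across the
graph of $p(y)$. We work \'etale locally on $C\times V$. The graph of
$y$ is open and closed in $D^{\alpha}\times_{S}V$. So, with $z$ as in
\ref{sss:cover}, a local equation of $[y,\alpha^{\vee}]$ is
$\alpha^{\vee}(z)$ on the component of the cover through $y$, and $1$ on
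the other components. On the component through $y$ its norm is
\[
\alpha^{\vee}(z)\,\alpha^{\vee}(-z)^{-1}=\alpha^{\vee}(-1).
\]
This is regular and is killed by $\alpha$. By $W$-invariance the norm
is a regular section of $\cT$.
\end{proof}

At a geometric point there are no further relations:

\begin{prop}\label{prop:key}
Let $\operatorname{Spec}k\to S$ be a geometric point, and put $K=k(C)$.
\begin{itemize}
\item[{\bf (a)}] Every $\cT$-torsor on $C_{k}$ has a rational section,
and $N:\cR(K)\to\cT(K)$ is surjective.
\item[{\bf (b)}] The map $N:\Div_{\cR}(k)\to\Div_{\cT}(k)$ is
surjective, and its kernel is generated by the divisors
\eqref{eq:relations}.
\end{itemize}
\end{prop}

\noindent
The proof is given in section~\ref{s:divisors}.

\begin{cor}\label{cor:onto}
The morphism $N:\Bun_{T}\to\gH$ is smooth and surjective. Hence every
object of $\gH(V)$ is a norm \'etale locally on $V$.
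\end{cor}

\begin{proof}
The proposition gives surjectivity on geometric points. For smoothness,
let $V_{0}\subset V$ be a square zero extension of affine $S$-schemes
with ideal $I$, and let $E\in\Bun_{T}(V_{0})$. Quasi-coherent sheaves on
$C\times V_{0}$ have no $H^{2}$. So $E$ and $NE$ lift to $V$, and the
classes of their lifts are torsors over $H^{1}(\Lie\cR\otimes I)$ and
$H^{1}(\Lie\cT\otimes I)$ respectively. The map $N$ between these groups
is surjective, since $N\iota=|W|$ is invertible on the second one. Thus
every lift of $NE$ is the norm of a lift of $E$.
\end{proof}

\subsection{The Abel--Jacobi map}\label{ss:aj}

Let $\cL$ be an object of $\gH^{D}$ over some $S$-scheme. Our
constructions commute with base change, so we keep writing $S$ for that
scheme.

Let $\cE_{\cL}(V)$ be the abelian group of isomorphism classes of
triples $(F,f,v)$, where $(F,f)$ is a $\cT$-divisor over $V$ and $v$ is
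a frame of $\cL(F)$. We write this group multiplicatively. The kernel of
$\cE_{\cL}(V)\to\Div_{\cT}(V)$ is $\cO(V)^{\times}$.

A section $\sigma$ of the $\lan{T}$-bundle $\aj^{*}N^{*}\cL$ over
$\widetilde{U}$ gives, for each $y\in\widetilde{U}(V)$, elements
$\sigma(y,\lambda)\in\cE_{\cL}(V)$ lying over $N[y,\lambda]$. They are
multiplicative in $\lambda$. Call $\sigma$ \emph{admissible} if, for all
such points $y$,
\begin{equation}\label{eq:admissible}
\sigma(wy,w\lambda)=\sigma(y,\lambda),\qquad
\sigma(y,\alpha^{\vee})=1\ \text{ for } y\in D^{\alpha}.
\end{equation}
By Lemma~\ref{lem:relations}, the two sides of each equation lie over
the same divisor, so their ratio is a unit. Let $\Phi(\cL)$ be the sheaf
on schemes over $C\times S$ which assigns to $U$ the set of admissible
sections over $\widetilde{U}$.

\begin{lem}\label{lem:torsor}
$\Phi(\cL)$ is an $\lan{\cT}$-torsor.
\end{lem}

\begin{proof}
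By \eqref{eq:dualT}, the group $\lan{\cT}(U)$ acts simply transitively
on $\Phi(\cL)(U)$ whenever this set is nonempty. So we need only find
an admissible section when $U$ is a strict henselization of
$C\times S$. It will then spread out to an \'etale neighborhood.

In this case $\widetilde{U}$ is a disjoint union of strictly henselian
local schemes, permuted transitively by $W$. Let $Y$ be one of them,
and choose a section $\sigma$ over $Y$. It suffices to arrange
\eqref{eq:admissible} on $Y$ for $w$ in the stabilizer of $Y$. Indeed,
the first equation then extends $\sigma$ uniquely to an admissible
section over $\widetilde{U}$. If the stabilizer is trivial, there is
nothing to do. Otherwise it is generated by $s=s_{\alpha}$, and the
preimage $D\subset Y$ of $D^{\alpha}$ contains the closed point.

On $D$ the element $\sigma(y,\alpha^{\vee})$ is a unit. Extend it to a
unit on $Y$ and take a square root $a$ of the extension. Dividing
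$\sigma(y,\lambda)$ by $a(y)^{(\alpha,\lambda)}$, we obtain
$\sigma(y,\alpha^{\vee})=1$ on $D$.

Next define $c\in\lan{T}(Y)$ by
$\sigma(sy,s\lambda)=c(y,\lambda)\,\sigma(y,\lambda)$. Then
$c\cdot sc=1$. Also $c|_{D}=1$, because $s\lambda-\lambda$ is a multiple
of $\alpha^{\vee}$. By Hensel's lemma $c$ has a unique square root $r$
that equals $1$ at the closed point. Uniqueness of such square roots
gives $r\cdot sr=1$ and $r|_{D}=1$. Therefore $sr\cdot c=r$, and the
section $r\sigma$ satisfies both equations.
\end{proof}

The product of admissible sections for $\cL$ and $\cL'$ is admissible
for $\cL\otimes\cL'$. We have thus defined a homomorphism of commutative
group stacks
\[
\Phi:\gH^{D}\longrightarrow\lan{\gH}.
\]

\subsection{Norms and tensorization operators}

\begin{lem}\label{lem:square}
There is a canonical isomorphism
$\Phi\circ\iota^{*}\cong\lan{N}\circ\aj^{*}$ of homomorphisms
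$(\Bun_{T})^{D}\to\lan{\gH}$.
\end{lem}

\begin{proof}
Let $\cM\in(\Bun_{T})^{D}$, and let $\tau$ be a section of $\aj^{*}\cM$
over $\widetilde{U}$. Since
$\iota N[y,\lambda]=\sum_{w}[wy,w\lambda]$, the formula
\[
\sigma(y,\lambda)=\prod_{w\in W}\tau(wy,w\lambda)
\]
defines a section of $\aj^{*}N^{*}\iota^{*}\cM$. It is $W$-invariant. If
$y\in D^{\alpha}$ and $\lambda=\alpha^{\vee}$, the factors indexed by
$w$ and $ws_{\alpha}$ are $\tau(wy,w\alpha^{\vee})$ and
$\tau(wy,-w\alpha^{\vee})$, and they cancel. So $\sigma$ is admissible.

Multiplying $\tau$ by $t\in\lan{\cR}(U)$ multiplies $\sigma$ by
$\lan{N}(t)$. Hence $\tau\mapsto\sigma$ induces an isomorphism of
torsors $\lan{N}(\aj^{*}\cM)\to\Phi(\iota^{*}\cM)$. The formula shows
that it is functorial and multiplicative in $\cM$.
\end{proof}

\subsection{Descent along the norm}

\begin{lem}\label{lem:descent}
$\Phi$ is fully faithful.
\end{lem}

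\begin{proof}
Since $\Phi$ is a homomorphism of group stacks, it suffices to show that
each global admissible section $\sigma$ for $\cL$ comes from a unique
trivialization of $\cL$ in $\gH^{D}$.

By (II), $\sigma$ comes from a unique trivialization $\hat\sigma$ of
$N^{*}\cL$. This is a family of frames $\hat\sigma(E)$ of $\cL(NE)$, for
$E\in\Bun_{T}(V)$, compatible with isomorphisms, products and base
change. We must show that $\hat\sigma$ descends uniquely along $N$.

Suppose that $f$ is a global section of $NE$. It trivializes $NE$, and
hence $\cL(NE)$, so it turns $\hat\sigma(E)$ into a unit
\[
\chi(E,f)\in\cO(V)^{\times}.
\]
This unit is multiplicative in the pair $(E,f)$, depends only on its
isomorphism class, and commutes with base change. We claim that
$\chi(E,f)=1$.

First let $V=\operatorname{Spec}k$ be a geometric point. Choose a
rational section $e$ of $E$. By Proposition~\ref{prop:key}(a) the ratio
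$f/N(e)\in\cT(K)$ is a norm, so we can change $e$ to get $N(e)=f$. The
divisor $(E,e)$ then lies in the kernel of $N$, and the homomorphism
\[
\Div_{\cR}(k)\to\cE_{\cL}(k),\qquad
(E',e')\mapsto(NE',N(e'),\hat\sigma(E')),
\]
takes it to $\chi(E,f)$. The same homomorphism takes $[y,\lambda]$ to
$\sigma(y,\lambda)$. As $\sigma$ is admissible, it kills the divisors
\eqref{eq:relations}. These generate the kernel of $N$ by
Proposition~\ref{prop:key}(b), so $\chi(E,f)=1$.

Now let $V$ be arbitrary. Since $Nw=N$, the rule
$E\mapsto\hat\sigma(wE)$ is another trivialization of $N^{*}\cL$. Its
pullback by $\aj$ is $\sigma(wy,w\lambda)=\sigma(y,\lambda)$, so it
equals $\hat\sigma$ by (II). Thus $\chi(wE,f)=\chi(E,f)$, and
\eqref{eq:norm} gives
\[
\chi(E,f)^{|W|}=\prod_{w\in W}\chi(wE,f)
=\chi\bigl(\iota NE,\,N(\iota f)\bigr)=1 .
\]
The last equality holds because the global section $\iota f$ of
$\iota NE$ identifies that pair with the trivial pair. So $\chi(E,f)$ is
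a section of the \'etale group $\boldsymbol{\mu}_{|W|}$ which equals $1$
at every geometric point. This proves the claim.

Finally let $F\in\gH(V)$. By Corollary~\ref{cor:onto}, locally on $V$ we
can choose an isomorphism $\psi:NE\to F$ and use it to transport
$\hat\sigma(E)$ to a frame of $\cL(F)$. For a second choice $(E',\psi')$,
the isomorphism $\psi^{-1}\psi'$ is a global section $f$ of
$N(E\otimes E'^{-1})$, and the ratio of the two frames is
$\chi(E\otimes E'^{-1},f)=1$. So the local frames glue. The resulting
frames respect isomorphisms, products and base change because
$\hat\sigma$ does. They form a trivialization of $\cL$, and by
construction it is the only one that pulls back to $\hat\sigma$.
\end{proof}

\subsection{Proof of global duality}

By Corollary~\ref{cor:onto} for $\lan{G}$, every object of $\lan{\gH}$
is locally a norm. By (II) and Lemma~\ref{lem:square}, every norm is in
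the essential image of $\Phi$. Together with Lemma~\ref{lem:descent}
this shows that $\Phi$ is fully faithful and locally essentially
surjective. Hence it is an isomorphism of stacks.

Exchanging $G$ and $\lan{G}$, we get an isomorphism
$\lan{\Phi}:(\lan{\gH})^{D}\to\gH$. Let $\ell$ be its inverse.
Lemma~\ref{lem:square} for $\lan{G}$ gives
\[
\lan{\Phi}\bigl(\lan{\iota}^{*}\mathbb{L}^{\lambda,y}\bigr)
\cong N\bigl(\lan{\aj}^{*}\mathbb{L}^{\lambda,y}\bigr)
=N\bigl(\lambda(\cO(y))\bigr),
\]
functorially in $y$ and multiplicatively in $\lambda$. Since $\ell$ is a
homomorphism, the definitions in \ref{sss:operators} now yield
\[
\ell\circ\trans^{\lambda,y}\cong\tens^{\lambda,y}\circ\ell .
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Consequences and refinements}\label{s:consequences}

\subsection{Stabilizers and components}

Let $\cH$ be the sheaf of isomorphism classes of $\gH$. Its fiberwise
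neutral component $P$ is the relative cameral Prym. It is classical that
$P$ is an abelian scheme over $S$ \cite{faltings}; this fact was not
needed above. Let $Z$ be the automorphism group of the trivial torsor,
so that $\gH$ is a $Z$-gerbe over $\cH$. Put $\Gamma=\cH/P$ and
$A=\Lambda\otimes\Jac(X/S)$. By Corollary~\ref{cor:onto} the subgroup
$N(A)$ is open, and it has connected fibers. Therefore $P=N(A)$.

\begin{lem}\label{lem:components}
If $g\geq2$, then $Z=Z(G)$ and $\Gamma=\pi_{1}(G)$. If $g=1$, then
locally on $S$ we have $Z\cong T$ and $\Gamma\cong\Lambda$.
\end{lem}

\begin{proof}
If $g=1$, then $K_{C}$ is trivial. Locally on $S$ the cover $p$ is then
trivial, and $\cT\cong T$.

Let $g\geq2$. On a cameral curve, $D^{\alpha}$ is the divisor of a
section of the ample bundle $p^{*}K_{C}$, so it meets every component.
Each component is therefore stable under all the $s_{\alpha}$, and the
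curve is connected. Global sections of $\cT$ are thus the elements of $T$
killed by all roots, which gives $Z=Z(G)$.

Since $P=N(A)$, the sheaf $\Gamma$ is a quotient of the group $\Lambda$
of degrees of $T$-bundles. As in the proof of Lemma~\ref{lem:descent},
at a geometric point a $T$-bundle with trivial norm comes from a
combination of the divisors \eqref{eq:relations}. Its degree therefore
lies in the coroot lattice. Conversely, each $D^{\alpha}$ has sections
locally on $S$, so every coroot vanishes in $\Gamma$ by
Lemma~\ref{lem:relations}. Thus $\Gamma$ is the quotient of $\Lambda$ by
the coroot lattice, which is $\pi_{1}(G)$.
\end{proof}

\subsection{Duality for cameral Prym varieties}

A $W$-invariant positive definite rational form $q$ on $\Lambda$ and the
theta polarization give a rational polarization $q\otimes\Theta$ of $A$.
The map $\iota:P\to A$ has finite kernel by \eqref{eq:norm}. We polarize
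$P$ by $\phi=|W|^{-1}\iota^{*}(q\otimes\Theta)$ and its dual by
$\phi^{-1}$. For $\lan{P}$ we use the dual form $q^{-1}$. The next
statement recovers the duality of fibers in \cite[Theorem~A]{dp}.

\begin{thm}\label{thm:prym}
The isomorphism $\ell$ induces an isomorphism $P\cong(\lan{P})^{D}$ of
polarized abelian schemes over $B-\Delta$.
\end{thm}

\begin{proof}
By symmetry it suffices to treat $\Phi$. Evaluation on automorphisms maps
$\gH^{D}$ to the \'etale group $\underline{\Hom}(Z,\Gm)$, with kernel
$\cH^{D}$. Since $P$ is divisible, Lemma~\ref{lem:components} shows that
locally $\cH\cong P\times\Gamma$. So locally
$\cH^{D}\cong P^{D}\times B\underline{\Hom}(\Gamma,\Gm)$. It follows that
$\cH^{D}$ is the neutral component of $\gH^{D}$, and that restriction to
$P$ identifies its sheaf of isomorphism classes with $P^{D}$. Hence
$\Phi$ induces an isomorphism $P^{D}\to\lan{P}$.

To compare polarizations we work up to isogeny. Under
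$\aj^{*}:A^{D}\cong\lan{A}$, the polarization $q\otimes\Theta$ becomes
$\pm q:A\to\lan{A}$, with a universal sign. Lemma~\ref{lem:square} and
\eqref{eq:norm} give
\[
\lan{\iota}\circ\Phi\circ\phi
=\pm|W|^{-1}\,\lan{\iota}\circ\lan{N}\circ q\circ\iota
=\pm\, q\circ\iota .
\]
The map $q:A\to\lan{A}$ respects polarizations, so
$\Phi\circ\phi:P\to\lan{P}$ does too. The map $\phi:P\to P^{D}$ also
respects them, and therefore so does $\Phi$.
\end{proof}

\subsection{Hecke eigensheaves}

Fix $b\in S(\mathbb{C})$ and a character $\mu$ of $T$. As $y$ varies, the
translations $\lan{\trans}^{\mu,y}$ form a morphism
$\lan{\trans}^{\mu}:\lan{\gH}_{b}\times X_{b}\to\lan{\gH}_{b}$.

\begin{cor}
For each $F\in\gH_{b}(\mathbb{C})$, the line bundle $\ell(F)$ on
$\lan{\gH}_{b}$ is an abelianized Hecke eigensheaf with eigenvalue the
$T$-bundle $\iota F$:
\[
(\lan{\trans}^{\mu})^{*}\ell(F)\cong\ell(F)\boxtimes\mu(\iota F).
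\]
\end{cor}

\begin{proof}
The inclusion of admissible sections among all sections gives
$\lan{\iota}\,\Phi(\cL)\cong\aj^{*}N^{*}\cL$. Applied to the dual group
and to $\cL=\ell(F)$, this says that the pullback of $\ell(F)$ along
$y\mapsto\lan{N}(\mu(\cO(y)))$ is $\mu(\iota F)$. The claim follows
because $\ell(F)$ is multiplicative.
\end{proof}

\section{The divisors of the regular centralizer}\label{s:divisors}

It remains to prove Proposition~\ref{prop:key}. From the preceding
sections we use only the definitions, Lemma~\ref{lem:relations} and
Tsen's theorem. We work over the algebraically closed field $k$ and omit
it from the notation for curves.

\subsection{The generic point}

The group $\cT_{K}$ is a torus, so $H^{1}(K,\cT)=0$ by (III). Thus every
$\cT$-torsor has a rational section. Over an algebraic closure of $K$ the
cover splits, and $N$ becomes the map
\[
\prod_{w\in W}T\to T,\qquad (t_{w})\mapsto\prod_{w}w(t_{w}).
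\]
This map is surjective, and its kernel is isomorphic to $T^{|W|-1}$. So
the kernel of $N:\cR_{K}\to\cT_{K}$ is a torus, and (III) shows that
$\cR(K)\to\cT(K)$ is surjective. This proves (a).

\subsection{The closed points}

For $x\in C(k)$ let $O_{x}$ be the completed local ring and $K_{x}$ its
fraction field. Given a $\cT$-divisor $(F,f)$, we can trivialize $F$ over
$O_{x}$ and read $f$ as an element of $\cT(K_{x})$. This gives a
homomorphism
\[
\Div_{\cT}(k)\longrightarrow\bigoplus_{x}\cT(K_{x})/\cT(O_{x}).
\]
It is injective, since a rational section that is regular everywhere
trivializes the pair $(F,f)$.

Let $Q$ be the quotient of $\Div_{\cR}(k)=\bigoplus_{y\in X(k)}\Lambda$
by the divisors \eqref{eq:relations}. By Lemma~\ref{lem:relations} the
norm factors through $Q$. To prove (b) it is therefore enough to show that
the composite
\[
Q\longrightarrow\Div_{\cT}(k)\hookrightarrow
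\bigoplus_{x}\cT(K_{x})/\cT(O_{x})
\]
is bijective. This composite is a direct sum of maps indexed by $x$. Fix
$x$ and a point $y$ above it. By the first relation, every element of the
summand of $Q$ at $x$ has the form $[y,\lambda]$. Let
\[
\nu:\Lambda\to\cT(K_{x})/\cT(O_{x})
\]
send $\lambda$ to the class of $N[y,\lambda]$. If $y$ is unramified, then
restriction to the formal disc at $y$ identifies the target with
$T(k((z)))/T(k[[z]])=\Lambda$, and $\nu$ is the identity. The next lemma
settles the other case.

\begin{lem}
If $y\in D^{\alpha}$, then $\nu$ is surjective with kernel
$\ZZ\alpha^{\vee}$.
\end{lem}

\begin{proof}
Put $s=s_{\alpha}$, and choose a formal coordinate $z$ at $y$ with
$s^{*}z=-z$. Restriction to the disc at $y$ gives
\[
\cT(K_{x})=\{t\in T(k((z)))\mid t(z)=s(t(-z))\}.
\]
Write such a $t$ uniquely as $\mu(z)u(z)$, with $\mu\in\Lambda$ and
$u\in T(k[[z]])$, and set
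\[
\theta(t)=\bigl(\mu,\ \alpha(u(0))\bigr)\in\Lambda\times k^{\times}.
\]
Then $\theta$ is a homomorphism, and by the definition of $\cT$ its kernel
is $\cT(O_{x})$. The class $\nu(\lambda)$ is represented by
$\lambda(z)\cdot(s\lambda)(-z)$, so
\begin{equation}\label{eq:theta}
\theta(\nu(\lambda))=
\bigl(2\lambda-(\alpha,\lambda)\alpha^{\vee},\ (-1)^{(\alpha,\lambda)}\bigr).
\end{equation}
This is trivial exactly when $(\alpha,\lambda)=2n$ is even and
$\lambda=n\alpha^{\vee}$. Hence $\ker\nu=\ZZ\alpha^{\vee}$.

For surjectivity, take $t=\mu(z)u(z)\in\cT(K_{x})$ and put
$a=\alpha(u(0))$. Comparing leading terms in $t(z)=s(t(-z))$, we find
\[
(\alpha,\mu)=0,\qquad \mu(-1)=u(0)/s(u(0))=\alpha^{\vee}(a).
\]
Applying $\alpha$ to the second equation gives $a^{2}=1$. So $a=(-1)^{m}$
for an integer $m$, and the cocharacter $\mu+m\alpha^{\vee}$ is trivial on
$-1$. It therefore equals $2\lambda$ for some $\lambda\in\Lambda$. Pairing
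with $\alpha$ gives $(\alpha,\lambda)=m$, and \eqref{eq:theta} becomes
$\theta(\nu(\lambda))=(\mu,a)=\theta(t)$.
\end{proof}

\noindent
This completes the proof of Proposition~\ref{prop:key}.

\end{document}
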